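\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{Maximal Entanglement from Passive Optics for Arbitrary Gaussian States, with Application to the Self-Phase-Locked Type II OPO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine theoretically how much entanglement of formation passive optics can extract from a Gaussian state of light, pure or mixed. For any number of modes, the best yield per copy is the value of a convex program. It is reached with two copies by an interferometer that does not depend on the state, and neither further copies nor homodyne measurements with feed-forward improve it. A single copy gives at least half of this yield and falls short of it by at most $0.279$ ebit, whatever the number of modes. Both constants are optimal. For one copy of a two-mode state we obtain the exact optimum, which proves its conjectured equivalence with the squeezing of formation. We also find the maximal logarithmic negativity for every multimode bipartition. For a self-phase-locked type II OPO with a rotated plate, separating the sidebands generically yields more entanglement of formation than the best polarization adjustment.
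\end{abstract}

\maketitle

\section{Introduction}

Squeezing is costly to produce, whereas beam splitters and wave plates are nearly free. It is therefore natural to ask how much entanglement passive optics can draw from a given source. Laurat \textit{et al.}\ \cite{laurat} studied this question on a type II optical parametric oscillator (OPO) containing a quarter-wave plate. They maximized the logarithmic negativity of its two output modes by a polarization adjustment, and they quantified their best state by its entanglement of formation $E_F$. Their optimization rests on the formula of Wolf, Eisert and Plenio \cite{wep}, which is exact for the negativity of two output modes and is a lower bound for more.

Less is known for $E_F$. Following the idea of an entanglement potential \cite{asboth}, Tserkis \textit{et al.}\ \cite{tserkis} bounded the passively attainable $E_F$ of a two-mode state in terms of its squeezing of formation \cite{idel}. They reached the bound for two families of states. Li \textit{et al.}\ \cite{li} reached it for a six-parameter family and conjectured, on numerical evidence, that it is always attained. For more modes, qualitative criteria \cite{wep,lami} and upper bounds \cite{hertz} are available. Recently, $E_F$ was shown to equal both its Gaussian restriction and the entanglement cost, first for two modes \cite{adesso} and then for any number \cite{gao}. These last works evaluate the entanglement of a given bipartite state and leave the optimization over the optics aside.

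Here we carry out this optimization. Let $V$ be the covariance matrix of an $n$-mode Gaussian state, and let $\cP(V)$ be the largest $E_F$ that a passive protocol can extract from it. Vacuum inputs, homodyne detection and feed-forward are allowed. Let $r_1\ge\dots\ge r_n\ge0$ denote the squeezing parameters of a pure covariance matrix $\Gamma$, and let $h(s)$ be the entanglement of a two-mode squeezed vacuum of parameter $s$. We set
\begin{equation}\label{defR}
\cR(V)=\min_{\text{pure }\Gamma\le V}\frac12\sum_j h(r_j),\qquad
\cS(V)=\min_{\text{pure }\Gamma\le V}\sum_j r_j ,
\end{equation}
the second quantity being the squeezing of formation. We prove four results.

(i) For every $V$ and every number $\ell$ of copies,
\begin{equation}\label{res1}
\cP(V^{\oplus\ell})\le \ell\,\cR(V),\qquad\text{with equality for even }\ell .
\end{equation}

(ii) For a single copy, with $\delta=1-1/(2\ln2)\simeq0.279$ ebit,
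\begin{equation}\label{res2}
\max\{\cR(V)/2,\ \cR(V)-\delta\}\le\cP(V)\le\cR(V),
\end{equation}
and neither constant can be improved.

(iii) For every two-mode state,
\begin{equation}\label{res3}
\cP(V)=h\big(\cS(V)/2\big),
\end{equation}
which is the equality conjectured in Ref.~\cite{li}.

(iv) If $\lambda_1\le\lambda_2\le\dots$ are the eigenvalues of $V$, the largest logarithmic negativity that an $n$-mode interferometer can create between $n_A$ and $n_B=n-n_A$ modes is
\begin{equation}\label{res4}
E_{\mathcal N}^{\max}=\frac12\sum_{j=1}^{\min(n_A,n_B)}\max\{0,\,-\log_2(\lambda_{2j-1}\lambda_{2j})\}.
\end{equation}
The formula of Ref.~\cite{wep} is the first term of this sum.

Section~\ref{sec:theory} derives an upper bound valid for all passive protocols, together with the tools needed for lower bounds. Section~\ref{sec:schemes} describes two optical schemes, the first of which gives (i). Section~\ref{sec:results} establishes (ii)--(iv) and applies the results to the OPO. Section~\ref{sec:conclusion} discusses what remains open.

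\section{Theory of passive entanglement generation}\label{sec:theory}

\subsection{Covariance matrices and entanglement}

The vacuum has covariance matrix $1$. We identify $(x,p)\in\mathbb R^{2n}$ with $z=x+ip\in\mathbb C^n$ and write $J$ for the real matrix of multiplication by $i$. Covariance matrices satisfy $V+iJ\ge0$, and the pure ones satisfy $J\Gamma J^T=\Gamma^{-1}$. An interferometer is a unitary $U$ on $\mathbb C^n$. Squeezing a mode by $d$ multiplies $x$ by $e^{-d}$ and $p$ by $e^{d}$. Up to an interferometer, every pure state has the form $\Gamma_r=\diag(e^{-2r},e^{2r})$ with $r=(r_1,\dots,r_n)$.

Let the modes be shared between Alice and Bob. Local Gaussian unitaries bring a pure state to a product of vacua and two-mode squeezed vacua with parameters $s_1\ge s_2\ge\dots\ge0$ \cite{botero}. Alice's block $\Gamma_A$ has symplectic eigenvalues $\cosh 2s_j$, and the entanglement is
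\begin{equation}
E(\Gamma)=\sum_jh(s_j),\qquad h(s)=\cosh^2\! s\,\log_2\cosh^2\! s-\sinh^2\! s\,\log_2\sinh^2\! s .
\end{equation}
Writing $\cD(V)$ for the set of pure $\Gamma\le V$, we have
\begin{equation}\label{EF}
E_F(V)=\min_{\Gamma\in\cD(V)}E(\Gamma).
\end{equation}
The right-hand side is the Gaussian entanglement of formation \cite{geof}. Theorem 1(a) of the preprint \cite{gao} states that it equals both the entanglement of formation and the entanglement cost, for every Gaussian state of finitely many modes and every bipartition. We use that theorem only to interpret Eq.~(\ref{EF}). All our proofs concern the right-hand side.

We need three properties of $h$. First, with $u=\ln\coth s$,
\begin{equation}
h'(s)=\frac{2\sinh 2s\,\ln\coth s}{\ln 2}=\frac{2}{\ln2}\,\frac{u}{\sinh u}.
\end{equation}
Hence $h$ is increasing and strictly convex, with $h(0)=h'(0)=0$.

Second, $h(s)=2s/\ln2-2\delta+o(1)$ at large $s$, and $h'$ converges exponentially fast. The function $\chi(r)=rh'(r)-h(r)$ therefore increases from $0$ to $2\delta$. Convexity reads
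\begin{equation}\label{tangent}
h(y)\ge h'(r)\,y-\chi(r)\qquad(y,r\ge0).
\end{equation}

Third, with $\tau=1/\cosh2s$,
\begin{equation}
\frac{h'(2s)}{h'(s)}=\frac{-\ln(1-\tau^2)}{\tau\artanh\tau}=\frac{\sum_{k\ge1}\tau^{2k}/k}{\sum_{k\ge1}\tau^{2k}/(2k-1)}\le2 .
\end{equation}
This ratio tends to $2$ as $s\to0$. Thus $h(2s)\le4h(s)$, and $h(2s)/h(s)\to4$ as $s\to0$.

\subsection{Pair amplitudes}

Following Idel, Lercher and Wolf \cite{idel}, we use the Cayley transform $\cC(V)=2(1+V)^{-1}-1$, which reverses the matrix order. Since $\cC(V^{-1})=-\cC(V)$, a positive matrix $\Gamma$ is a pure covariance matrix exactly when $H=\cC(\Gamma)$ anticommutes with $J$. In that case $Hz=M\bar z$ for a complex symmetric matrix $M$, and we write $H=H(M)$. Up to a sign, the entries of $M$ are the amplitudes of the photon pairs in the state.

An interferometer acts as $M\mapsto UMU^T$. The state $\Gamma_r$ corresponds to $M=\diag(\tanh r_j)$, so the singular values $t_1\ge t_2\ge\dots$ of $M$ are $\tanh r_j$. In these coordinates,
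\begin{equation}\label{convexset}
\cD(V)=\{M=M^T:\ H(M)\ge\cC(V)\}.
\end{equation}
The condition $\|M\|<1$ is automatic, because $\cC(V)>-1$ and the spectrum of $H(M)$ is symmetric about zero. The set (\ref{convexset}) is nonempty, compact and convex. We pass freely between $\Gamma$ and $M$.

The function $\phi(t)=h(\artanh t)$ is convex and increasing. Consequently $\sum_j\phi(t_j(X))$ is a convex function of the matrix $X$, and it is at least $\sum_j\phi(|X_{jj}|)$ \cite{bhatia}. In particular $\cR(V)$ is the value of a convex program.

The quantity $\cR$ is additive. Take $M\in\cD(V_1\oplus V_2)$ and average it with its image under a phase shift of $\pi$ on all modes of the second system. The average is a block-diagonal element of $\cD(V_1\oplus V_2)$, and its objective value is no larger. The minimization thus splits:
\begin{equation}\label{add}
\cR(V_1\oplus V_2)=\cR(V_1)+\cR(V_2).
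\end{equation}

\subsection{Upper bound for all passive protocols}

A passive protocol is a finite sequence of steps. Each step appends vacuum modes, applies an interferometer or a displacement, measures a mode by homodyne detection, or discards a mode. Steps may depend on earlier outcomes. At the end, the remaining modes are divided between Alice and Bob. For each measurement record the output is Gaussian, and $\cP(V)$ is the supremum of its $E_F$ over all protocols and records.

Suppose that a step changes $V$ into $V'$, and let $\Gamma\in\cD(V)$. Then some $\Gamma'\in\cD(V')$ satisfies $r_j(\Gamma')\le r_j(\Gamma)$ for all $j$, the lists being padded with zeros (compare Ref.~\cite{idel}). This is clear for vacuum modes, interferometers and displacements.

Homodyne detection acts on covariance matrices as a Schur complement $\mathcal T$, which preserves both order and purity. Moreover, $\mathcal T(\Gamma)$ lies below the block of $\Gamma$ on the kept modes. By interlacing, the $j$th largest eigenvalue of $\mathcal T(\Gamma)$ is at most that of $\Gamma$, so $\Gamma'=\mathcal T(\Gamma)$ has the required property. The same $\Gamma'$ serves when the mode is discarded.

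Now let $\Gamma$ be a pure state of the output modes, and put $\tilde J=J_A\oplus(-J_B)$. The eigenvalues of $\tilde J\Gamma$ are invariant under local Gaussian unitaries. They are therefore $\pm ie^{2s_j}$, $\pm ie^{-2s_j}$ and $\pm i$. Its singular values are $e^{\pm2r_j}$. By Weyl's inequality \cite{bhatia}, the product of the $2k$ largest eigenvalue moduli is at most the product of the $2k$ largest singular values, that is,
\begin{equation}
\sum_{j\le k}s_j\le\sum_{j\le k}\frac{r_{2j-1}+r_{2j}}2 .
\end{equation}
Since $h$ is convex and increasing, we conclude that
\begin{equation}\label{upper}
\cP(V)\le\min_{\Gamma\in\cD(V)}\sum_jh\Big(\frac{r_{2j-1}+r_{2j}}{2}\Big)\le\cR(V).
\end{equation}
For two modes, the first inequality extends the bound of Ref.~\cite{tserkis} to measurements and to any number of output modes.

\subsection{Lower bound from the shared pairs}

Let $N=M_{AB}$ be the block of $M$ describing pairs with one photon on each side. We show that, whatever the local blocks $M_A$ and $M_B$,
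\begin{equation}\label{pair}
\tanh s_k\ge t_k(N)\ \text{ for all }k,\qquad\text{and hence}\qquad E(\Gamma)\ge\sum_k\phi\big(t_k(N)\big).
\end{equation}

Fix $k\le\min(n_A,n_B)$, and put $q=t_k(N)^2$ and $\nu=(1+q)/(1-q)$. Block inversion of $1+\Gamma=2(1+H)^{-1}$ gives
\begin{equation}
2(1+\Gamma_A)^{-1}=1+H_A-H_{AB}(1+H_B)^{-1}H_{BA}=1+L-Q,
\end{equation}
where
\begin{equation}
Q=H_{AB}(1-H_B^2)^{-1}H_{BA},\qquad L=H_A+H_{AB}H_B(1-H_B^2)^{-1}H_{BA}.
\end{equation}
Each block of $H$ anticommutes with $J$, so $L$ does too. Also $Q\ge H_{AB}H_{BA}$, and the latter is the map $z\mapsto NN^\dagger z$.

Choose Alice's modes so that $NN^\dagger$ is diagonal with decreasing entries, and label the first $k$ of them by the block index $1$. Then
\begin{equation}
0<2[(1+\Gamma_A)^{-1}]_{11}\le1-q+L_{11}.
\end{equation}
Every positive definite $X$ satisfies $X\ge([X^{-1}]_{11})^{-1}\oplus0$. Taking $X=1+\Gamma_A$ yields
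\begin{equation}\label{W}
\Gamma_A\ge W\oplus(-1),\qquad W=2(1-q+L_{11})^{-1}-1 .
\end{equation}
An interferometer on the first $k$ modes brings $L_{11}$ to $\diag(l,-l)$, with $|l_j|<1-q$. The matrix $W$ then splits into positive one-mode blocks with determinants
\begin{equation}
\frac{(1+q)^2-l_j^2}{(1-q)^2-l_j^2}\ge\nu^2 ,
\end{equation}
so that $W+i\nu J\ge0$.

On the other $n_A-k$ modes, $-1+i\nu J$ has exactly $n_A-k$ negative eigenvalues, because $\nu\ge1$. By Eq.~(\ref{W}), $\Gamma_A+i\nu J$ has at most $n_A-k$ negative eigenvalues. By Williamson's theorem, their number equals the number of symplectic eigenvalues of $\Gamma_A$ below $\nu$. Hence $\cosh2s_k\ge\nu$, which is Eq.~(\ref{pair}).

\subsection{Optimality conditions and squeezing}\label{sec:cert}

Let $r\in\mathbb R^n$ and let $w_1,\dots,w_n\ge0$. We call $(r,w)$ a \emph{certificate} for $V$ if $\Gamma_r\le V$ and
\begin{equation}\label{cert}
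\sum_jw_j\cosh^2\! r_j\,\big(\Rea M_{jj}-\tanh r_j\big)\ge0\qquad\text{for all }M\in\cD(V).
\end{equation}

Certificates arise from minimization. Let $\psi$ be increasing and continuously differentiable on $[0,\infty)$, and minimize
\begin{equation}
\sum_j\psi(r_j)=\tfrac12\operatorname{Tr}\psi(\artanh|H|)
\end{equation}
over $\cD(V)$. After an interferometer, the minimizer is some $\Gamma_r$. If $\psi'(0)=0$, or if every $r_j$ is positive, the objective is differentiable there. Its differential is $\sum_j\psi'(r_j)\cosh^2\! r_j\,\Rea dM_{jj}$. Since $\cD(V)$ is convex, $(r,w)$ is then a certificate with $w_j=\psi'(r_j)$.

Certificates have the following invariance. \emph{If $(r,w)$ is a certificate for $V$ and each mode $j$ is squeezed by $d_j$, then $(r+d,w)$ is a certificate for the squeezed state.}

To see this, note that by convexity Eq.~(\ref{cert}) holds if and only if $\sum_jw_j\cosh^2\! r_j\Rea\dot M_{jj}\ge0$ for the initial velocity of every differentiable path in $\cD(V)$ that starts at $\Gamma_r$. From $\dot H=-2(1+\Gamma)^{-1}\dot\Gamma(1+\Gamma)^{-1}$ we find, at $\Gamma_r$,
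\begin{equation}
\cosh^2\! r_j\,\Rea\dot M_{jj}=-\frac12\,\frac{\dot\Gamma_{x_jx_j}}{\Gamma_{x_jx_j}} .
\end{equation}
Squeezing leaves the right-hand side unchanged. It also maps $\cD(V)$ bijectively onto the corresponding set for the squeezed state, which proves the invariance.

Finally, $\cD(V\oplus1)=\cD(V)\oplus1$, because a block that lies below $1$ contains no photons. Vacuum modes can therefore be appended to a certificate with $r=w=0$.

\section{Optical schemes}\label{sec:schemes}

\subsection{Two copies and balanced beam splitters}\label{sec:two}

Call a bipartite state \emph{phase-balanced} if its covariance matrix is unchanged when all of Alice's modes are multiplied by $i$ and all of Bob's by $-i$. \emph{A phase-balanced state satisfies $E_F(V)=\cR(V)$, so no passive protocol can increase its entanglement.} For two modes, this optimality was found in Ref.~\cite{tserkis}.

The proof is a symmetrization, in the spirit of Ref.~\cite{gao}. The symmetry reverses the signs of $M_A$ and $M_B$ and fixes $N$. If $M\in\cD(V)$, convexity thus gives
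\begin{equation}
M_0=\begin{pmatrix}0&N\\N^T&0\end{pmatrix}\in\cD(V).
\end{equation}
The nonzero singular values of $M_0$ are those of $N$, each counted twice. Equation (\ref{pair}) yields $\cR(V)\le\sum_k\phi(t_k(N))\le E(\Gamma)$. Hence $\cR(V)\le E_F(V)$, and Eq.~(\ref{upper}) gives the reverse inequality.

Now take two copies of an arbitrary Gaussian state, with modes $f_j$ and $f_j'$. Send to Alice and Bob the modes
\begin{equation}\label{twocopy}
a_j=\frac{f_j+if_j'}{\sqrt2},\qquad b_j=\frac{f_j-if_j'}{\sqrt2}.
\end{equation}
For single-mode squeezed beams, this is the familiar way of producing EPR beams \cite{furusawa}. The matrix $V\oplus V$ is invariant under $(f,f')\mapsto(-f',f)$, which acts on the output as $(a,b)\mapsto(ia,-ib)$. The output is therefore phase-balanced.

Since $\cR$ is invariant under interferometers, Eq.~(\ref{add}) shows that the output has $E_F=2\cR(V)$. The same argument applies with $V^{\oplus\ell/2}$ in place of $V$. Together with Eqs.~(\ref{add}) and (\ref{upper}), this proves result (i). In particular, $\cP(V^{\oplus\ell})/\ell\to\cR(V)$.

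\subsection{One copy and vacuum inputs}\label{sec:one}

Let the modes of $V$ be grouped into pairs $(f_j,f_j')$. Suppose that $V$ has a certificate with entries $(r_j,w_j)$ on $f_j$ and $(r_j',w_j')$ on $f_j'$, where $r_j,r_j'\ge0$ and $w_j\ge w_j'$.

\emph{There is an interferometer, with one vacuum input per pair, such that for every pure $\Gamma$ below its output one can find $y_j\ge0$ with}
\begin{equation}\label{key}
E(\Gamma)\ge\sum_jh(y_j),\qquad 2\sum_jw_jy_j\ge\sum_j(w_jr_j+w_j'r_j').
\end{equation}
\emph{No vacuum input is needed for a pair with $w_j=w_j'$.}

We construct it pair by pair and drop the index $j$. Choose $\alpha\in[r/2,(r+r')/2]$ and $\eta\in[0,1]$ such that, with $\beta=r+r'-\alpha\ge\alpha$,
\begin{equation}\label{choice}
\eta\,w\cosh^2\!\alpha=w'\cosh^2\!\beta,\qquad\text{and}\qquad \eta=1\ \text{ or }\ \alpha=r/2 .
\end{equation}
Such a choice exists. If $w'\cosh^2\!\beta\le w\cosh^2\!\alpha$ at $\alpha=r/2$, we take this $\alpha$ and adjust $\eta$. Otherwise we take $\eta=1$ and apply the intermediate value theorem, since the inequality does hold at $\alpha=\beta$. When $w=w'$, we simply take $\eta=1$ and $\alpha=\beta$.

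With a vacuum mode $v$, form
\begin{equation}
g=\sqrt\eta\,f'+\sqrt{1-\eta}\,v,\qquad g^\perp=\sqrt{1-\eta}\,f'-\sqrt\eta\,v,\qquad
a=\frac{f+ig}{\sqrt2},\qquad b=\frac{f-ig}{\sqrt2}.
\end{equation}
Alice receives $a$, and Bob receives $b$ and $g^\perp$. For $\eta=1$ the mode $v$ plays no role.

A pure $\Gamma$ below the output is the image of $\Gamma_0\oplus1$ for some $\Gamma_0\in\cD(V)$. For the purpose of the analysis only, squeeze $f$ by $-d$, and squeeze $f'$ and $v$ by $d$, where $d=r-\alpha$. This amounts to squeezing $a$ and $b$ by $-d$ and $g^\perp$ by $d$. It is local at the output, so it preserves $E(\Gamma)$.

Let $M$ be the matrix of pair amplitudes of $\Gamma_0$ after this squeezing. The parameters $r$ and $r'$ have become $\alpha$ and $\beta$. By the invariance of certificates, $\sum_j\Theta_j\ge0$, where each pair contributes
\begin{equation}
\Theta=w\cosh^2\!\alpha\,(\Rea M_{ff}-\tanh\alpha)+w'\cosh^2\!\beta\,(\Rea M_{f'f'}-\tanh\beta).
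\end{equation}
The amplitude that joins $a$ to $b$ is a diagonal entry of the output block $N$. It equals
\begin{equation}
N_{ab}=\tfrac12\big[M_{ff}+\eta M_{f'f'}+(1-\eta)\tanh d\big].
\end{equation}
By Eq.~(\ref{choice}), $(1-\eta)\tanh d=(1-\eta)\tanh\alpha$. Therefore
\begin{equation}\label{step}
2w\cosh^2\!\alpha\,(\Rea N_{ab}-\tanh\alpha)=\Theta+w'\cosh^2\!\beta\,(\tanh\beta-\tanh\alpha)\ge\Theta+w'(\beta-\alpha),
\end{equation}
where the last step uses the concavity of $\tanh$ on $[0,\infty)$.

Put $y=\artanh|N_{ab}|$. The convexity of $\artanh$ on $[0,1)$ gives $y\ge\alpha+\cosh^2\!\alpha\,(\Rea N_{ab}-\tanh\alpha)$. Combining this with Eq.~(\ref{step}) and $2\alpha\ge r$, we obtain
\begin{equation}
2wy\ge\Theta+2\alpha(w-w')+w'(r+r')\ge\Theta+wr+w'r'.
\end{equation}
Summing over the pairs proves the second inequality in Eq.~(\ref{key}). The first follows from Eq.~(\ref{pair}) and $\sum_k\phi(t_k(N))\ge\sum_j\phi(|N_{jj}|)$.

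\section{Extracted entanglement}\label{sec:results}

\subsection{One copy of a two-mode state}

Equation (\ref{upper}) gives $\cP(V)\le h(\cS/2)$. We show that equality is reached with two output modes and at most one vacuum input, as the definition of Ref.~\cite{li} allows. The optical sequence is essentially that of their numerical algorithm: a change of modes, an attenuation of one mode, and a balanced beam splitter.

After an interferometer, $\cS=r_1+r_2$ is attained at $\Gamma_r$ with $r_1\ge r_2\ge0$. If $r_1=0$ there is nothing to prove. If $r_2>0$, Sec.~\ref{sec:cert} gives a certificate with weights $(1,1)$. Equation (\ref{key}) then shows that a balanced beam splitter produces $E_F\ge h(\cS/2)$.

There remains the case $r_1>r_2=0$. Perturb $\diag(\tanh r_1,0)$ by $\epsilon Y$ with $\epsilon>0$. To first order, $t_1$ changes by $\epsilon\Rea Y_{11}$, and $t_1t_2=|\det M|$ gives $t_2=\epsilon|Y_{22}|$. Minimality thus implies
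\begin{equation}
\cosh^2\! r_1\,(\Rea M_{11}-\tanh r_1)+\max_{|\zeta|\le1}\Rea(\zeta M_{22})\ge0\qquad\text{for all }M\in\cD(V).
\end{equation}
By the minimax theorem, a single $\zeta$ serves for all $M$. A phase shift of mode 2 leaves $\Gamma_r$ fixed and turns $\zeta$ into a number $\eta\in[0,1]$. We therefore have a certificate with weights $(1,\eta)$.

Send mode 2 through an attenuator of transmission $\eta$, discard the reflected light, and call the result $V'$. We claim that $r=(r_1,0)$ with weights $(1,1)$ is a certificate for $V'$. Equation (\ref{key}) then again gives $E_F\ge h(\cS/2)$ after a balanced beam splitter.

Squeezing mode 1 commutes with the attenuation. By the invariance of certificates, it suffices to prove the claim for $r_1=0$. Then $V=1+\Xi$ and $V'=1+\Lambda\Xi\Lambda$, where $\Xi\ge0$ and $\Lambda$ multiplies both quadratures of mode 2 by $\sqrt\eta$. In particular $V'\ge1$.

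The matrix $\cC(V)=-\Xi(2+\Xi)^{-1}$ lies between $-\Xi/2$ and $-\Xi/(2+\|\Xi\|)$. Thus, if $H(M)\ge-\gamma\Xi$ for some $\gamma>0$, a positive multiple of $M$ belongs to $\cD(V)$. The certificate for $V$ then gives
\begin{equation}\label{cone}
H(M)\ge-\gamma\,\Xi\ \Longrightarrow\ \Rea(M_{11}+\eta M_{22})\ge0 .
\end{equation}
Similarly, every $M'\in\cD(V')$ satisfies $H(M')\ge-\Lambda\Xi\Lambda/2$. If $\eta>0$, we apply Eq.~(\ref{cone}) to $M=\Lambda^{-1}M'\Lambda^{-1}$ and obtain $\Rea(M'_{11}+M'_{22})\ge0$, as claimed.

If $\eta=0$, let $u$ be the column of $\Xi$ with index $x_1$, and let $z\in\mathbb C^2$ be its complex form. For real $\tau$, take $M=-(1+i\tau)zz^T$. Consider a real vector whose complex form is $\omega$, and write $\omega^\dagger z=\xi+i\xi'$, so that $\xi$ is its scalar product with $u$. The quadratic form of $H(M)$ at this vector is
\begin{equation}
-\xi^2+\xi'^2+2\tau\xi\xi'\ge-(1+\tau^2)\xi^2 .
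\end{equation}
Since $uu^T$ lies below a multiple of $\Xi$, Eq.~(\ref{cone}) applies. It gives $\Rea[(1+i\tau)z_1^2]\le0$ for every $\tau$, which forces $\Xi_{x_1x_1}=\Rea z_1=0$. Both the $x_1x_1$ and the $x_2x_2$ entries of $\Lambda\Xi\Lambda$ then vanish, so $\Rea M'_{11}\ge0$ and $\Rea M'_{22}\ge0$. This proves the claim, and with it result (iii).

For two polarization modes, wave plates and one partial polarizer thus always reach the optimum. The vacuum input cannot be omitted in general \cite{tserkis}. For instance, a squeezed vacuum accompanied by a sufficiently hot thermal mode has $\cS>0$ but $\lambda_1\lambda_2=1$, so no two-mode interferometer entangles it \cite{wep}.

\subsection{One copy of a multimode state}

Let $\Gamma_r$, with $r_1\ge r_2\ge\dots$, attain $\cR(V)$ after an interferometer. Append a vacuum mode if $n$ is odd. The weights $w_j=h'(r_j)$ are nonincreasing and form a certificate. We pair mode $2j-1$ with mode $2j$ in the scheme of Sec.~\ref{sec:one}. By Eqs.~(\ref{tangent}) and (\ref{key}), every pure $\Gamma$ below the output satisfies
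\begin{align}
E(\Gamma)&\ge\sum_j\big[w_{2j-1}y_j-\chi(r_{2j-1})\big]\ge\frac12\sum_kw_kr_k-\sum_j\chi(r_{2j-1})\nonumber\\
&=\cR(V)-\frac12\sum_j\big[\chi(r_{2j-1})-\chi(r_{2j})\big].
\end{align}
Since $\chi$ is increasing and the $r_k$ are ordered, the last sum is at most $\chi(r_1)<2\delta$. Hence $\cP(V)\ge\cR(V)-\delta$, independently of $n$.

For the multiplicative bound, let $\Gamma_r$ instead minimize $\sum_jh(r_j/2)$. The weights $w_j=h'(r_j/2)$ form a certificate, since rescaling all weights is harmless. We now pair each mode with an appended vacuum mode, as in Ref.~\cite{asboth}. The same two equations give
\begin{equation}
E(\Gamma)\ge\sum_j\Big[\frac{w_jr_j}2-\chi\Big(\frac{r_j}2\Big)\Big]=\sum_jh\Big(\frac{r_j}2\Big)\ge\frac14\sum_jh(r_j)\ge\frac{\cR(V)}2 .
\end{equation}

Both constants are optimal. A single-mode squeezed vacuum has $\cR=h(r)/2$, while $\cP\le h(r/2)$ by Eq.~(\ref{upper}). The difference $h(r)/2-h(r/2)$ tends to $\delta$ as $r\to\infty$, and the ratio $2h(r/2)/h(r)$ tends to $1/2$ as $r\to0$. This completes result (ii).

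\subsection{Logarithmic negativity}

Let $\pm i\tilde\nu_j$, with $0<\tilde\nu_1\le\tilde\nu_2\le\dots$, be the eigenvalues of $\tilde JV$. Then $E_{\mathcal N}=\sum_j\max\{0,-\log_2\tilde\nu_j\}$ \cite{vidal}.

At most $m=\min(n_A,n_B)$ of the $\tilde\nu_j$ are below $1$ \cite{serafini}. Indeed, their number is the number of negative eigenvalues of
\begin{equation}
V+i\tilde J=(V+iJ)-2i(0\oplus J_B)=(V-iJ)+2i(J_A\oplus0),
\end{equation}
and $V\pm iJ\ge0$. Weyl's inequality applied to $(\tilde JV)^{-1}$ gives $\prod_{j\le k}\tilde\nu_j^2\ge\prod_{j\le2k}\lambda_j$. Interferometers preserve the $\lambda_j$, so Eq.~(\ref{res4}) is an upper bound.

To reach it, let $k\le m$ be the number of positive terms in Eq.~(\ref{res4}). Let $\mathcal L\subset\mathbb C^n$ be the real span of eigenvectors of $V$ for $\lambda_1,\dots,\lambda_{2k}$. On $\mathcal L$, the imaginary part of the Hermitian product is a real antisymmetric form. Its normal form provides a basis $u_1,v_1,\dots,u_k,v_k$ of $\mathcal L$ with
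\begin{equation}
\langle u_j,u_l\rangle=\langle v_j,v_l\rangle=\delta_{jl},\qquad\langle u_j,v_l\rangle=i\mu_j\delta_{jl},\qquad\mu_j\in\mathbb R .
\end{equation}
The $2k$ vectors $u_j\mp iv_j$ are then mutually orthogonal in $\mathbb C^n$.

Since $k\le m$, an interferometer can route all the $u_j-iv_j$ to Alice and all the $u_j+iv_j$ to Bob. Referred to the input, $\tilde J$ is complex linear and acts as $i$ on the former vectors and as $-i$ on the latter. Hence $\tilde Ju_j=v_j$ and $\tilde Jv_j=-u_j$.

The space $\mathcal L$ is thus invariant under both $\tilde J$ and $V$, and the restriction of $\tilde JV$ to it has determinant $\lambda_1\cdots\lambda_{2k}$. So $k$ of the $\tilde\nu_j$ have product $(\lambda_1\cdots\lambda_{2k})^{1/2}$, and $E_{\mathcal N}$ is at least the value (\ref{res4}). This proves result (iv).

\subsection{The self-phase-locked OPO as a function of the coupling}

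We use the below-threshold model of Ref.~\cite{laurat}, with reduced pump $\sigma<1$, plate coupling $c$, reduced noise frequency $\Omega$ and escape efficiency $\varepsilon=\kappa/\kappa'$. In the $\pm45^\circ$ basis, its linearized equations separate into two degenerate oscillators. One is resonant ($\Delta_+=0$) and the other is detuned ($\Delta_-=2c$). Up to phases, and in reduced units, each obeys
\begin{equation}
(1+2i\Omega-i\Delta_\pm)A(\Omega)-\sigma A^\dagger(-\Omega)=\sqrt{2\varepsilon}\,A^{\rm in}+\sqrt{2(1-\varepsilon)}\,B^{\rm in},\qquad A^{\rm out}=\sqrt{2\varepsilon}\,A-A^{\rm in}.
\end{equation}
Solving this equation with its conjugate shows that the sidebands $\pm\Omega$ of each oscillator form a two-mode squeezed vacuum, attenuated with transmission $\varepsilon$. Its parameter $\varrho_\pm$ is given by
\begin{equation}
\sinh\varrho_\pm=\frac{2\sigma}{\big|(1+2i\Omega)^2+\Delta_\pm^2-\sigma^2\big|}.
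\end{equation}

The cosine and sine components at frequency $\Omega$ are related to the sidebands by Eq.~(\ref{twocopy}). They are two independent copies of the two-mode state $V$ analyzed in Ref.~\cite{laurat}. This state is a product of two single-mode states, with squeezed variances
\begin{equation}
e^{-2r_\pm}=1-\varepsilon\,(1-e^{-2\varrho_\pm}).
\end{equation}
By eigenvalue monotonicity, the ordered squeezing parameters of any $\Gamma\le V$ are at least the ordered $r_\pm$. A product of two squeezed vacua below $V$ attains these values. Therefore
\begin{equation}\label{opo}
\cP(V)=h\Big(\frac{r_++r_-}{2}\Big),\qquad\cR(V)=\frac{h(r_+)+h(r_-)}{2}.
\end{equation}

The first value is the one produced by the polarization adjustment of Ref.~\cite{laurat}, according to the formula for symmetric states \cite{giedke}. That adjustment is thus optimal among all passive protocols acting on one copy.

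The second value is obtained, per copy, by sending both polarizations of the upper sideband to Alice and both polarizations of the lower sideband to Bob. Sideband separation is an established technique \cite{huntington,hage}. By strict convexity, it does strictly better here whenever $r_+\ne r_-$, that is, unless $c=0$ or $2c^2=4\Omega^2+\sigma^2-1$. It needs no adjustment when the plate is turned, and by result (i) no passive protocol surpasses it.

The negativity does not reveal this gain, since Eq.~(\ref{res4}) gives $(r_++r_-)/\ln2$ per copy in both cases. For the example $\sigma=0.9$, $c=1.5$, $\varepsilon=1$, $\Omega\to0$ of Ref.~\cite{laurat}, we recover their $E_{\mathcal N}=4.53$, while Eq.~(\ref{opo}) raises $E_F$ from $3.97$ to $4.09$ ebits per copy. For their experimental parameters $\sigma=0.9$, $\Omega=0.1$, $\varepsilon=5/6$ and $c=1.8$, the formula predicts an increase from $0.92$ to $1.02$ ebits before detection losses.

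The optimality of sideband separation is not specific to this device. A delay of a quarter period multiplies the two sidebands by $i$ and $-i$. The sidebands of any stationary Gaussian field are therefore phase-balanced, and Sec.~\ref{sec:two} applies to any number of polarization or spatial modes.

\section{Conclusion}\label{sec:conclusion}

The entanglement of formation that passive optics can extract per copy from a Gaussian state is exactly $\cR(V)$, and a fixed interferometer on two copies achieves it. With a single copy, the optimum is $h(\cS/2)$ for two modes. For any number of modes, it lies within $0.279$ ebit of $\cR(V)$ and within a factor of two of it. The maximal logarithmic negativity depends only on the spectrum of the covariance matrix, for every bipartition.

These results are theoretical and do not improve any measured level of entanglement. We have not determined the exact single-copy value of $\cP$ for general mixed states of three or more modes, nor the corresponding optimum for distillable entanglement. On the experimental side, Eq.~(\ref{opo}) could be tested by placing a sideband separator behind a self-phase-locked OPO and varying the angle of the plate.

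\end{document}
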